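\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Area}{Area}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Dehn functions of coabelian subgroups by sorting]{Dehn functions of coabelian subgroups of direct products by sorting words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the two main theorems of Kropholler and Llosa Isenrich on Dehn functions of kernels of maps from direct products onto free abelian groups. A single sorting argument replaces their triangle and square methods and applies to splittings over any number of summands. It also strengthens the conclusion: the kernel has the same Dehn function as the direct product, with no logarithmic loss and no superadditivity hypothesis.
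\end{abstract}

\maketitle

\section{Introduction}

The Dehn function $\delta_G(n)$ of a finitely presented group $G$ counts the relators needed to reduce a null-homotopic word of length at most $n$ to the empty word. For a direct product it is easy to estimate. One sorts the letters of the word according to the factor they belong to, at quadratic cost, and then fills one word in each factor.

For the kernel $K$ of a homomorphism $G_1\times\dots\times G_r\to\ZZ^m$ the problem is harder, because generators of $K$ may involve several factors at once. The basic examples are the Stallings--Bieri groups, where the $G_i$ are free and $m=1$. Their Dehn functions were shown to be quadratic by Dison, Elder, Riley and Young for $r=3$ \cite{DERY}, and by Carter and Forester for all $r\geq3$ \cite{CF}. For arbitrary factors, upper bounds were found by Bridson \cite{Bri} and Dison \cite{Dis08} and were much improved by Kropholler and Llosa Isenrich \cite{KLI}. We show that, under the hypotheses of \cite{KLI}, the sorting argument for direct products can be carried out inside $K$.

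\subsection{Dehn functions of coabelian subgroups}
Let $P$ be a decomposition $\ZZ^m=A_1\oplus\dots\oplus A_d$ with $d\geq1$. Following \cite{KLI,BGM}, we call a homomorphism $\psi\colon H\to\ZZ^m$ \emph{$P$-split} if for each $\alpha\in\{1,\dots,d\}$ there is a homomorphism $s^\alpha\colon A_\alpha\to H$ with $\psi(s^\alpha(a))=a$ for all $a\in A_\alpha$. For $d=1$ this means that $\psi$ is a split epimorphism.

\begin{theorem}\label{thm:main}
Let $P$ be a decomposition of $\ZZ^m$ into $d$ summands and let $r\geq d+2$. For $1\leq i\leq r$ let $G_i$ be a finitely presented group and let $\phi_i\colon G_i\to\ZZ^m$ be $P$-split. Put $G=G_1\times\dots\times G_r$ and $\phi(g_1,\dots,g_r)=\sum_i\phi_i(g_i)$. Then $K=\ker(\phi)$ is finitely presented and
\[
\delta_K\asymp\delta_G.
\]
\end{theorem}

The cases $(d,r)=(1,3)$ and $(2,4)$ contain the main results of \cite{KLI}, Theorems 3.2 and 4.2. These assert that $K$ is finitely presented, that $\delta_G(n)\preccurlyeq\delta_K(n)\preccurlyeq\overline{\delta_G}(n)\log n$, where the bar denotes superadditive closure, and that $\delta_K\asymp\delta_G$ if $\delta_G(n)/n$ is superadditive. Brady, Goswami and Merrell \cite{BGM} obtained the same conclusions for $d\geq3$ and $r=2d$. Theorem \ref{thm:main} removes the logarithm, the closure and the superadditivity hypothesis. It can fail for $r=d+1$: the kernel of the map $F_2\times F_2\times F_2\to\ZZ^2$ which abelianises each factor has at least cubic Dehn function \cite{Dis09}.

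\subsection{Comparison with earlier proofs}
The proofs in \cite{KLI,BGM} follow \cite{CF}. They tile a loop by polygons and cut each polygon into regions lying in cosets of explicit subgroups of $K$. The triangle and the square of \cite{KLI} have $7$ and $17$ regions, and the triangle of \cite{BGM} has $25$. The relators of the $G_i$ are used at every scale of the tiling, which is the source of the logarithm.

Our proof needs none of these diagrams. We lift words from $G_i$ to $K$ and observe that, for words representing elements of $\ker(\phi_i)$, the choice of lift can be changed at quadratic cost (Lemma \ref{lem:change}). Each commutation that we need can then be done letter by letter after choosing a convenient lift. The whole sorting process uses commutator relations only. The relators of the $G_i$ enter once, at the end.

Several ingredients come from earlier work. The lifts are the embeddings $G_i\to K$ used in \cite{KLI,BGM}, and the repeated halving of a word appears in \cite{DERY,CF}. The closest argument is that of Ascari, Bertolotti, Italiano, Llosa Isenrich and Migliorini \cite[Section 3]{ABILM2}, who prove that $\delta_K$ is quadratic when the $G_i$ are free and $r\geq m+2\geq4$. They start from a presentation established in \cite{ABILM1} and multiply normal forms, using a spare factor to keep the cost quadratic. For free factors our generators and commutator relations are essentially theirs, and the spare factor plays the same role here. What we add is the sorting statement for words (Proposition \ref{prop:sort}), its short proof, and the observation that it gives the exact Dehn function for arbitrary factors. A finite presentation of $K$ comes out of the argument, and we use no result from any of these papers.

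\subsection*{Notation}
For non-decreasing functions, $f\preccurlyeq g$ means that $f(n)\leq Cg(Cn+C)+Cn+C$ for some $C$ and all $n$, and $f\asymp g$ means that $f\preccurlyeq g\preccurlyeq f$. Words are regarded as elements of a free group $F(X)$, and $|w|$ is the reduced length of $w$. We put $[s,t]=sts^{-1}t^{-1}$. Constants implied by $O(\cdot)$ depend only on $m$ and $r$.

\subsection*{Structure}
Section \ref{sec:background} recalls the facts about area that we need. Section \ref{sec:sorting} contains the proof of Theorem \ref{thm:main}, and Section \ref{sec:applications} gives applications.

\section{Area and Dehn functions}\label{sec:background}

Let $R\subset F(X)$. A \emph{filling} of $w\in F(X)$ over $R$ is an expression of $w$ as a product of conjugates of elements of $R^{\pm1}$. We write $\Area_R(w)$ for the least number of factors in a filling, or $\infty$ if there is none. The Dehn function of a finite presentation $H=\langle X\mid R\rangle$ is
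\[
\delta_H(n)=\max\{\Area_R(w) : |w|\leq n,\ w=1\text{ in }H\}.
\]
Up to $\asymp$ it is a quasi-isometry invariant of $H$ \cite{Alo}. In particular, it is unaffected by changing the presentation or passing to a subgroup of finite index.

Area is subadditive and invariant under conjugation and inversion. Hence $\rho(v,w)=\Area_R(vw^{-1})$ is a metric on $F(X)$, possibly taking the value $\infty$, and
\begin{equation}\label{eq:metric}
\rho(vv',ww')\leq\rho(v,w)+\rho(v',w'),\qquad \rho(v^{-1},w^{-1})=\rho(v,w).
\end{equation}
We use \eqref{eq:metric} without comment. We also need that $\delta_{\ZZ^2}(n)\asymp n^2$, and the following standard facts (see \cite{Brick}).

\begin{lemma}\label{lem:standard}
Let $H,\Gamma,G_1,\dots,G_r$ be finitely presented groups.
\begin{enumerate}
\item If $H$ is a retract of $\Gamma$, then $\delta_H\preccurlyeq\delta_\Gamma$.
\item $\delta_{G_1\times\dots\times G_r}(n)\preccurlyeq n^2+\sum_i\delta_{G_i}(n)$.
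\end{enumerate}
\end{lemma}

\begin{proof}
(1) Extend a finite generating set $X$ of $H$ to a finite generating set $X'$ of $\Gamma$, and lift the retraction to a homomorphism $F(X')\to F(X)$ fixing $X$. It sends the finitely many relators of $\Gamma$ to words of bounded area in $H$. Now apply it to a filling in $\Gamma$ of a word in $X$.

(2) Sort the word using at most $n^2$ commutators, then fill its $r$ pieces in their factors.
\end{proof}

\section{The sorting method}\label{sec:sorting}

We keep the notation of Theorem \ref{thm:main} and assume $m\geq1$, since otherwise $K=G$.

\subsection{Generators and lifts}
Let $\cA$ be a basis of $\ZZ^m$ which is a union of bases of the $A_\alpha$. We say that $a\in\cA$ has \emph{type} $\alpha$ if $a\in A_\alpha$. In that case put $a_i=s_i^\alpha(a)\in G_i$, where the $s_i^\alpha$ are the maps in the $P$-splitting of $\phi_i$. If $a$ and $b$ have the same type, then $a_i$ and $b_i$ commute. Any generator of $G_i$ can be moved into $\ker(\phi_i)$ by multiplying it by a word in the $a_i$. So there are finite presentations
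\[
G_i=\langle X_i\mid R_i\rangle,\qquad X_i=Y_i\sqcup\{a_i: a\in\cA\},\qquad Y_i\subset\ker(\phi_i).
\]

Let $F$ be the free group on $X=Y_1\sqcup\dots\sqcup Y_r\sqcup Z$, where $Z$ consists of symbols $a_{ir}$ with $a\in\cA$ and $1\leq i<r$. Put $a_{rr}=1$ and $a_{ij}=a_{ir}a_{jr}^{-1}$. Then in $F$ we have
\[
a_{ji}=a_{ij}^{-1},\qquad a_{ik}=a_{ij}a_{jk}.
\]
Define homomorphisms $p_i\colon F\to F(X_i)$ as follows. The map $p_i$ fixes $Y_i$ and kills $Y_j$ for $j\neq i$, and
\[
p_i(a_{ij})=a_i,\qquad p_j(a_{ij})=a_j^{-1},\qquad p_k(a_{ij})=1\qquad(i,j,k\text{ distinct}).
\]
These formulae are the definition when $j=r$, and the other cases follow. Note that $|p_i(w)|\leq|w|$. Evaluating $(p_1(w),\dots,p_r(w))$ in $G$ defines a homomorphism $\pi\colon F\to K$.

Call $u\in F(X_i)$ \emph{balanced} if every $a_i$ has exponent sum zero in $u$, that is, if $u$ represents an element of $\ker(\phi_i)$. Call $w\in F$ \emph{balanced} if every letter of $Z$ has exponent sum zero in $w$ or, equivalently, if all $p_i(w)$ are balanced. The balanced words form a normal subgroup of $F$ containing $[F,F]$ and $\ker(\pi)$.

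To lift a word from $G_i$ to $K$ we cancel its $A_\alpha$-component in another factor, using a different factor for each $\alpha$. A \emph{placement} is an injective map $c\colon\{1,\dots,d\}\to\{1,\dots,r\}$. It \emph{avoids} $i$ if $i$ is not in its image. Since $r\geq d+2$, any partially defined placement avoiding two given indices extends to a placement avoiding them. If $c$ avoids $i$, we define the \emph{lift}
\[
\lambda_c\colon F(X_i)\to F,\qquad y\mapsto y\quad(y\in Y_i),\qquad a_i\mapsto a_{i\,c(\alpha)}\quad(a\text{ of type }\alpha).
\]

\begin{lemma}\label{lem:lifts}
If $c$ avoids $i$, then $\pi\lambda_c$ induces a homomorphism $G_i\to K$ which is a section of the projection $K\to G_i$ and sends each $g\in\ker(\phi_i)$ to $(1,\dots,g,\dots,1)$. Moreover, $\pi$ is surjective.
\end{lemma}

\begin{proof}
Let $u$ represent $g\in G_i$, and write $\phi_i(g)=\sum_\alpha q_\alpha$ with $q_\alpha\in A_\alpha$. Then $\pi\lambda_c(u)$ has entry $g$ in position $i$, entry $s^\alpha_{c(\alpha)}(-q_\alpha)$ in position $c(\alpha)$, and trivial entries elsewhere. This proves the first assertion, and shows that $\pi(F)$ contains $\prod_i\ker(\phi_i)$. Given $(g_1,\dots,g_r)\in K$, we can multiply it by powers of the $\pi(a_{ir})$ to arrange that $\phi_i(g_i)=0$ for all $i<r$. Then also $\phi_r(g_r)=0$, so $\pi$ is surjective.
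\end{proof}

\subsection{Changing the lift}
The \emph{elementary words} are the letters $y\in Y_i$, which have \emph{support} $\{i\}$ and no type, and the words $a_{ij}$ with $i\neq j$, which have support $\{i,j\}$ and the type of $a$. Two elementary words are \emph{compatible} if their supports are disjoint or they both have type $\alpha$ for some $\alpha$. Compatible words have commuting images in $K$, so the finite set
\[
\cC=\{[x,x']: x,x'\text{ compatible elementary words}\}
\]
lies in $\ker(\pi)$. From now on $\rho(v,w)=\Area_\cC(vw^{-1})$, which we call the \emph{cost} of passing from $v$ to $w$. In a product of elementary words and their inverses, exchanging two adjacent compatible factors costs at most $1$.

Suppose that $c$ avoids two distinct indices $i,j$, and let $u\in F(X_i)$ and $u'\in F(X_j)$. The supports of a factor of $\lambda_c(u)$ and a factor of $\lambda_c(u')$ can only meet in some $c(\alpha)$, and then both factors have type $\alpha$. Therefore
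\begin{equation}\label{eq:commute}
\rho\bigl(\lambda_c(u)\lambda_c(u'),\,\lambda_c(u')\lambda_c(u)\bigr)\leq|u|\,|u'|.
\end{equation}

\begin{lemma}\label{lem:change}
If $u\in F(X_i)$ is balanced and the placements $c,c'$ avoid $i$, then
\[
\rho(\lambda_c(u),\lambda_{c'}(u))=O(|u|^2).
\]
\end{lemma}

\begin{proof}
Suppose first that $c$ and $c'$ differ only at $\alpha$, with $c(\alpha)=j$ and $c'(\alpha)=k$. Since $a_{ik}=a_{ij}a_{jk}$, we obtain $\lambda_{c'}(u)$ from $\lambda_c(u)$ by inserting $a_{jk}^{\pm1}$ next to each factor $a_{ij}^{\pm1}$ of type $\alpha$. The inserted factors are compatible with all factors present, since each of these has type $\alpha$ or support disjoint from $\{j,k\}$. Move the inserted factors to the end and group them according to $a$, at cost at most $2|u|^2$. They cancel because $u$ is balanced.

In general we pass from $c$ to $c'$ by at most $2d$ such changes. For $\alpha=1,\dots,d$ in turn, we set the value at $\alpha$ to $c'(\alpha)$. If this index is currently the value at some $\beta\neq\alpha$, then $\beta>\alpha$, and we first change the value at $\beta$ to an unused index other than $i$. There is one because $r\geq d+2$.
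\end{proof}

\subsection{Sorting a balanced word}
For each $i$ fix a placement $c_i$ avoiding $i$, and let $\sigma_i=\lambda_{c_i}\circ p_i\colon F\to F$. For a balanced word $w\in F$ define its \emph{sorted form} and its \emph{sorting cost} by
\[
\sigma(w)=\sigma_1(w)\cdots\sigma_r(w),\qquad E(w)=\rho(w,\sigma(w)).
\]

\begin{lemma}\label{lem:rules}
Let $v,w\in F$ be balanced words of length at most $n$. Let $s=a_{ij}^{e}$ and $t=b_{kl}^{f}$, where $a,b\in\cA$, $i\neq j$, $k\neq l$ and $|e|,|f|\leq n$. Then
\begin{enumerate}
\item $E(vw)\leq E(v)+E(w)+O(n^2)$,
\item $E(sws^{-1})\leq E(w)+O(n^2)$,
\item $E([s,t])=O(n^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x\approx x'$ if $\rho(x,x')=O(n^2)$. Let $\alpha$ and $\beta$ be the types of $a$ and $b$. By Lemma \ref{lem:change}, if $x$ is balanced of length $O(n)$, then up to $\approx$ we may compute $\sigma_h(x)$ with any placement avoiding $h$.

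(1) For $h\neq h'$, using a placement that avoids both indices, we get from \eqref{eq:commute} that $\sigma_h(v)\sigma_{h'}(w)\approx\sigma_{h'}(w)\sigma_h(v)$. The $\sigma_h$ are homomorphisms, so $\binom r2$ such exchanges give $\sigma(v)\sigma(w)\approx\sigma(vw)$. This implies (1).

(2) It suffices to show that $s\,\sigma_h(w)s^{-1}\approx\sigma_h(sws^{-1})$ for each $h$. If $h=i$, use a placement avoiding $i$ with $c(\alpha)=j$. Then $\lambda_c(p_i(s))=s$, so the two sides become equal. The case $h=j$ is the same, since $s=a_{ji}^{-e}$. For any other $h$, use a placement avoiding $h$ and $i$ with $c(\alpha)=j$. Then $s=\lambda_c(a_i^e)$ and $p_h(s)=1$, so the claim follows from \eqref{eq:commute}.

(3) If $\alpha=\beta$, then $[s,t]$ and all $\sigma_h([s,t])$ are commutators of powers of elementary words of type $\alpha$, with exponents of size at most $n$. Hence $[s,t]\approx1\approx\sigma([s,t])$. Now let $\alpha\neq\beta$, and compare the supports $\{i,j\}$ and $\{k,l\}$. If they are disjoint, then $[s,t]\approx1=\sigma([s,t])$.

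If they share exactly one index, we may assume that $k=i$, changing the signs of $e$ and $f$ if necessary. Choose $c$ avoiding $i$ with $c(\alpha)=j$ and $c(\beta)=l$. Every $p_h$ with $h\neq i$ kills $s$ or $t$, so
\[
[s,t]=\lambda_c(p_i([s,t]))\approx\sigma_i([s,t])=\sigma([s,t]).
\]

If the supports are equal, choose $h\notin\{i,j\}$ and put $s_1=a_{ih}^e$ and $s_2=a_{hj}^e$. Then $s=(a_{ih}a_{hj})^e\approx s_1s_2$, and the words $s$ and $s_1s_2$ have the same images under $p_1,\dots,p_r$. Hence $E([s,t])\leq E([s_1s_2,t])+O(n^2)$. Since
\[
[s_1s_2,t]=s_1[s_2,t]s_1^{-1}\cdot[s_1,t],
\]
the claim follows from (1), (2) and the previous case.
\end{proof}

\begin{proposition}\label{prop:sort}
Every balanced word $w\in F$ satisfies $E(w)=O(|w|^2)$.
\end{proposition}

\begin{proof}
Write $Z=\{z_1,\dots,z_N\}$, where $N=m(r-1)$. For an arbitrary $w\in F$ put
\[
\tau(w)=z_1^{e_1}\cdots z_N^{e_N},\qquad w^\circ=w\,\tau(w)^{-1},
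\]
where $e_k$ is the exponent sum of $z_k$ in $w$. Then $|\tau(w)|\leq|w|$, the word $w^\circ$ is balanced, and $w^\circ=w$ if $w$ is balanced. So it suffices to show that
\[
M(n)=\max\{E(w^\circ): w\in F,\ |w|\leq n\}
\]
is $O(n^2)$. If $|w|\leq1$, then $w^\circ$ is trivial or lies in some $Y_i^{\pm1}$, and so equals its sorted form. Thus $M(1)=0$.

A word of length at most $2n$ is a product $vw$ with $|v|,|w|\leq n$, and in $F$ we have
\[
(vw)^\circ=v^\circ\cdot\tau(v)\,w^\circ\,\tau(v)^{-1}\cdot\kappa,\qquad\text{where }\kappa=\tau(v)\tau(w)\tau(vw)^{-1}.
\]
The first factor has sorting cost at most $M(n)$. By $N$ applications of Lemma \ref{lem:rules}(2), the second has sorting cost at most $M(n)+O(n^2)$. For the third, note that $\binom N2$ exchanges of adjacent powers turn $\tau(v)\tau(w)$ into $\tau(vw)$, and that each exchange is an identity
\[
x\,st\,x'=\bigl(x[s,t]x^{-1}\bigr)\cdot x\,ts\,x'.
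\]
So $\kappa$ is a product of $\binom N2$ words $x[s,t]x^{-1}$. Here $s$ and $t$ are powers of letters of $Z$, with exponents of size at most $n$, and $x$ is a product of fewer than $2N$ such powers. A bounded number of applications of Lemma \ref{lem:rules}, all to words of length $O(n)$, gives $E(\kappa)=O(n^2)$.

Combining the three factors by Lemma \ref{lem:rules}(1), we find a constant $C=C(m,r)$ with
\[
M(2n)\leq2M(n)+Cn^2\qquad\text{for all }n\geq1.
\]
By induction $M(2^k)\leq C4^k$. Since $M$ is non-decreasing, $M(n)\leq4Cn^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $R=\cC\cup\lambda_{c_1}(R_1)\cup\dots\cup\lambda_{c_r}(R_r)$. By Lemma \ref{lem:lifts}, $\pi$ is surjective and $R\subset\ker(\pi)$. Let $w\in\ker(\pi)$ have length at most $n$. Then $w$ is balanced, so $\Area_\cC(w\,\sigma(w)^{-1})=O(n^2)$ by Proposition \ref{prop:sort}. Each $p_i(w)$ has length at most $n$ and is trivial in $G_i$, so it has a filling over $R_i$ with at most $\delta_{G_i}(n)$ factors. The homomorphism $\lambda_{c_i}$ sends this to a filling of $\sigma_i(w)$ over $R$. Hence
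\[
\Area_R(w)\leq O(n^2)+\sum_{i=1}^r\delta_{G_i}(n).
\]
This shows that $\langle X\mid R\rangle$ is a finite presentation of $K$, and that $\delta_K\preccurlyeq\Delta$ for $\Delta(n)=n^2+\sum_i\delta_{G_i}(n)$. By Lemma \ref{lem:standard}(2) we also have $\delta_G\preccurlyeq\Delta$.

For the lower bounds, each $G_i$ is a retract of $G$ and, by Lemma \ref{lem:lifts}, of $K$. The same holds for $\ZZ^2$. Indeed, fix $a\in\cA$ and map $G\to\ZZ^2$ by taking the $a$-coordinates of $\phi_1(g_1)$ and $\phi_2(g_2)$. As $r\geq3$, this sends the commuting elements $\pi(a_{1r}),\pi(a_{2r})\in K$ to the standard basis. Lemma \ref{lem:standard}(1) now gives $\Delta\preccurlyeq\delta_K$ and $\Delta\preccurlyeq\delta_G$. Therefore $\delta_K\asymp\Delta\asymp\delta_G$.
\end{proof}

\section{Applications}\label{sec:applications}

With enough factors no splitting hypothesis is needed.

\begin{corollary}\label{cor:surjective}
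Let $m\geq1$ and $r\geq m+2$, and let $G=G_1\times\dots\times G_r$ be a product of finitely presented groups. Let $\phi\colon G\to\ZZ^m$ be a homomorphism such that every $\phi(G_i)$ has finite index in $\ZZ^m$. Then $K=\ker(\phi)$ is finitely presented and $\delta_K\asymp\delta_G$.
\end{corollary}

\begin{proof}
Let $Q=\bigcap_i\phi(G_i)\cong\ZZ^m$ and $G_i'=G_i\cap\phi^{-1}(Q)$. Each $G_i'$ has finite index in $G_i$ and maps onto $Q$. If $P$ is a decomposition of $Q$ into $m$ infinite cyclic groups, then every epimorphism onto $Q$ is $P$-split. So Theorem \ref{thm:main} applies to $G'=\prod_iG_i'$ and $K\cap G'$, which have finite index in $G$ and $K$.
\end{proof}

This strengthens \cite[Theorem 5.4]{KLI}, which assumes $r\geq4\lceil m/2\rceil$ and gives the upper bound $\overline{\delta_G}(n)\log n$ in general.

\begin{remark}
If every $G_i$ satisfies a quadratic isoperimetric inequality, then the kernels in Theorem \ref{thm:main} (for $m\geq1$) and Corollary \ref{cor:surjective} have quadratic Dehn function. For free factors this recovers the theorems of \cite{DERY,CF} on the Stallings--Bieri groups and the quadratic bound of \cite[Section 3]{ABILM2}. For right-angled Artin groups it recovers the two theorems of \cite[Section 5.3]{KLI}.
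\end{remark}

\end{document}
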